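# Intersection Type Unification is Decidable, with an Application to the Lambda-Calculus with Constructors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unification of intersection types, modulo the sub-typing of Barendregt, Coppo and Dezani-Ciancaglini, is decidable and EXPTIME-complete. This answers a question of Dudenhefner, Martens and Rehof. The result also holds in the presence of guarded recursive type declarations. We deduce a decidable fragment of Petit's type system for the lambda-calculus with constructors, with intersections, unions of data types and recursive data types. We then show that unrestricted variadic matching makes inference undecidable.

## Introduction

The lambda-calculus with constructors [1] has a case construct that commutes with application, so that a constructor may take any number of arguments. Petit [10] gave it a Curry-style polymorphic type system with unions and intersections. She proved that typed terms are strongly normalising and free of match failure, once the composition of cases is removed. She left open two questions on which an implementation depends: how to add recursive data types such as $\mathit{nat}\equiv\mathbf 0\cup\mathbf S\,\mathit{nat}$, and how to find a decidable fragment that copes with case bindings and unions.

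Behind the second question lies a basic problem about intersection types. Once the shape of a typing derivation is fixed, what remains is a finite system of inequalities between types with unknowns. *Can one decide whether such a system has a solution?* For the standard sub-typing of [4], this is the *algebraic intersection type unification problem*. Dudenhefner, Martens and Rehof [6] proved it EXPTIME-hard and left its decidability open. We know of no later solution.

We prove that the problem is in EXPTIME. The difficulty is that solutions must be finite, although no occurs check is available. For instance $X\le X\to a$ has the solution $X=\omega\to a$, whereas $X\equiv X\to a$ has none. Our main idea is to measure each valid inequality between two sub-terms of the system by the least depth of a type lying between its two sides. There are only quadratically many such numbers, and only their relative order matters. Once this order is guessed, the problem becomes one about finite sets of words.

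The theorem applies to Petit's calculus because of a duality. Type application distributes over unions of data types just as the arrow distributes over intersections. So her variadic data types can be treated as intersection types with the order reversed.

**Outline:** Part 1 presents types and constraints. Part 2 characterises solvable systems by certificates, and Part 3 decides whether a certificate exists. Part 4 derives the decidable fragment of the typed calculus. Part 5 shows a limit to this fragment.

## 1. Intersection types

### 1.1 Syntax and sub-typing

Types are built from *constants* $a$, *names* $C$ and *unknowns* $X$. For use in Part 4, arrows carry a label $\ell$:
$$\sigma,\tau,\rho \ ::=\ a \mid C \mid X \mid \omega \mid \sigma\cap\tau \mid \sigma\to_\ell\tau .$$
A type is *closed* if it contains no unknown. There are finitely many names, and each is declared with a closed type $\tau_C$. Declarations are *guarded*: names occur in $\tau_C$ only inside left-hand sides of arrows. We write $G$ for the set consisting of the names and the sub-terms of the types $\tau_C$.

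Sub-typing is the least preorder $\le$ on closed types for which $\omega$ is greatest, $\cap$ is a greatest lower bound, and
$$(\sigma\to_\ell\tau)\cap(\sigma\to_\ell\tau')\le\sigma\to_\ell(\tau\cap\tau'),\qquad \omega\le\sigma\to_\ell\omega,\qquad C\equiv\tau_C,$$
$$\sigma'\le\sigma\ \text{ and }\ \tau\le\tau'\quad\Longrightarrow\quad\sigma\to_\ell\tau\le\sigma'\to_\ell\tau'.$$
Here $\equiv$ means inequality in both directions. An empty intersection is $\omega$.

A *system* is a finite set of constraints $\sigma\le\tau$. A *solution* is a substitution $S$ of closed types for the unknowns such that $S\sigma\le S\tau$ for every constraint. With one label and no names, this is the problem of [6]. Equations are pairs of constraints, and variables left in a solution can be replaced by $\omega$.

The *spine* of a type consists of the types reached from it by repeatedly passing to a conjunct, to the right-hand side of an arrow, or from $C$ to $\tau_C$. These steps terminate by guardedness, so we may reason by *induction on the spine*. A *domain* of $\tau$ is the left-hand side of an arrow in its spine. A domain of $\tau$ is a proper sub-term of $\tau$ or belongs to $G$. The domains of an intersection of elements of $G$ belong to $G$.

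### 1.2 Paths

A *path* is a closed type $\beta_1\to_{\ell_1}\cdots\to_{\ell_{m-1}}\beta_m\to_{\ell_m}a$, with $m\ge0$. The $\beta_i$ are its *letters*. Each closed type has a finite set of paths:
$$P(a)=\{a\},\quad P(\omega)=\emptyset,\quad P(C)=P(\tau_C),\quad P(\sigma\cap\tau)=P(\sigma)\cup P(\tau),$$
$$P(\sigma\to_\ell\tau)=\{\sigma\to_\ell\pi\mid\pi\in P(\tau)\}.$$
By induction on the spine, $\tau\equiv\bigcap P(\tau)$. The letters of $\tau$ are those of its paths.

Let $R$ be a relation on closed types. We write $\pi'\trianglelefteq_R\pi$ when the two paths have the same sequence of labels and the same final constant, and their letters satisfy $\beta_i\,R\,\beta'_i$ for all $i$. We write $\sigma\,\widehat R\,\tau$ when every $\pi\in P(\tau)$ has some $\pi'\in P(\sigma)$ with $\pi'\trianglelefteq_R\pi$. The subscript is omitted when $R$ is $\le$.

**Lemma 1.1.** *Sub-typing is the least reflexive relation $R$ with $\widehat R\subseteq R$. Moreover, $\sigma\le\tau$ iff every $\pi\in P(\tau)$ has some $\pi'\in P(\sigma)$ with $\pi'\trianglelefteq\pi$.*

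*Proof.* Let $R$ be that least relation. Since $\tau\equiv\bigcap P(\tau)$, and $\pi'\trianglelefteq\pi$ implies $\pi'\le\pi$, we have $R\subseteq{\le}$. Since $\widehat R$ is reflexive, $R=\widehat R$.

Transitivity of $R$ follows by induction on the sum of the heights of two derivations. If one is an instance of reflexivity there is nothing to prove. Otherwise we compose letter by letter. Every other axiom and rule of $\le$ holds for $R=\widehat R$ by inspection of the sets of paths. Hence ${\le}\subseteq R$. ∎

The letters of elements of $G$ lie in $G$. So $\le$ can be computed on $G$ in polynomial time, as a least fixed point. One more use of the lemma compares intersections of elements of $G$.

The *depth* of a closed type is defined as follows. If $\tau$ is a possibly empty intersection of elements of $G$, then $\mathrm{dp}(\tau)=0$. Otherwise
$$\mathrm{dp}(\tau)=1+\max\{\mathrm{dp}(\beta)\mid\beta\text{ a letter of }\tau\},\qquad \max\emptyset=0 .$$
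The letters of a type of positive depth have smaller depth. Those of a type of depth $0$ have depth $0$.

## 2. Certificates

### 2.1 An informal presentation

Consider a path on the right of a constraint. It must be matched by a path on the left. If the left side is an unknown, that unknown has to contain a suitable path, which must in turn be matched wherever the unknown occurs on the right. Paths thus travel through the system. A letter $\sigma$ is added to a path by a sub-term $\sigma\to\tau$ on the right. It is removed by a sub-term $\rho\to\tau'$ on the left, and this requires $\sigma\le\rho$.

We cannot store $\sigma$ itself in the unknowns that the path visits, since $\sigma$ may contain them. We store an upper approximation of $\sigma$ instead. Suppose that the path crosses an inequality with a type of depth $k$ between its two sides. Its letters can then be weakened to depth less than $k$. So the later requirement $\sigma\le\rho$ must have an intermediate type of depth less than $k$.

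A certificate records these depths as *ranks*. Each letter carries a *cap*, which bounds the rank of the inequalities that may be used to remove it.

### 2.2 The formal system

Fix a system. Let $N$ consist of $G$ and all sub-terms of the constraints. Put
$$n=|N|,\qquad K=n^2,\qquad J=\{0,\dots,K\}\cup\{\infty\}.$$

**Definition 2.1.** A *frame* consists of a set $B(\sigma)\subseteq G$ for each $\sigma\in N$, and a partial *rank* function $\kappa:N\times N\rightharpoonup\{0,\dots,K\}$. Writing $\bar\sigma=\bigcap B(\sigma)$, we require:

- **(F1)** $\kappa(\sigma,\tau)$ is defined for every constraint $\sigma\le\tau$.
- **(F2)** For every $g\in G$ we have $g\le\bar g$, and $\bar\sigma\le g$ whenever $\kappa(\sigma,g)=0$.

An inequality $\kappa(\sigma,\rho)\le c$ includes the assertion that the rank is defined. We put $N^+=N\cup\{\bar\sigma\mid\sigma\in N\}$, regarding $\bar\sigma$ as a single intersection of several types. When there are no names, every $\bar\sigma$ is $\omega$ and (F2) is void.

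A *symbol* is a triple $(\ell,\sigma,i)$ with $\ell$ a label occurring in $N$, $\sigma\in N$ and $i\in J$. A *word* is a sequence of symbols followed by a constant of $N$. An *item* is a pair $(j,w)$ of a cap $j\in J$ and a word. The cap $j$ applies to all letters of $w$. The component $i$ of a symbol applies to all letters after that symbol.

Suppose that each unknown $X\in N$ is given a finite set $W(X)$ of items with finite caps $j$. We extend $W$ to $N^+$ by induction on the spine:
$$W(a)=\{(\infty,a)\},\qquad W(C)=W(\tau_C),\qquad W\Big(\bigcap_i\tau_i\Big)=\bigcup_iW(\tau_i),$$
$$W(\sigma\to_\ell\tau)=\{(\infty,(\ell,\sigma,j)\,w)\mid(j,w)\in W(\tau)\}.$$
In particular $W(\omega)=\emptyset$. In the same way we define when a type of $N^+$ *accepts* an item $(j,w)$ with $j$ finite:

- $a$ accepts it iff $w=a$;
- $X$ accepts it iff $(j,w)\in W(X)$;
- $C$ accepts it iff $\tau_C$ does;
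- an intersection accepts it iff one of its conjuncts does;
- $\rho\to_\ell\tau$ accepts it iff $w=(\ell,\sigma,i)\,w'$, where $\kappa(\sigma,\rho)\le j$ and $\tau$ accepts $(\min(i,j),w')$.

An *obligation* is a triple $(\sigma,\rho,c)$ with $c$ finite. It is *met* if $\sigma$ accepts $(\min(j,c),w)$ for every $(j,w)\in W(\rho)$.

**Definition 2.2.** A *certificate* is a frame together with finite sets $W(X)$ that meet the following obligations:

- **(O1)** $(\sigma,\rho,k-1)$ whenever $\kappa(\sigma,\rho)=k\ge1$;
- **(O2)** $(\bar\sigma,\rho,0)$ whenever $\kappa(\sigma,\rho)=0$;
- **(O3)** $(\sigma,\bar\sigma,0)$ for every $\sigma\in N$.

**Example 2.3.** Take no names, and omit the label. Let $\rho=X\to a$ and $w=(X,\infty)\,a$, so that $W(\rho)=\{(\infty,w)\}$. The constraint $X\le\rho$ has a certificate with the single rank $\kappa(X,\rho)=1$ and $W(X)=\{(0,w)\}$.

Now add $\rho\le X$, and suppose there is a certificate. By (O2), a pair whose right side has an item cannot have rank $0$. The first constraint puts some $(j,w)$ in $W(X)$; take $j$ least. The second forces $1\le\kappa(X,X)\le j$. Then (O1) for $(X,X)$ puts $w$ in $W(X)$ with a cap less than $j$, a contradiction.

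### 2.3 From a certificate to a solution

Fix a certificate. We define closed types $\sigma^{[c]}$, for $\sigma\in N$ and finite $c\in J$, together with a path $\langle j,w\rangle$ for each item:
$$\langle j,a\rangle=a,\qquad \langle j,(\ell,\sigma,i)\,w\rangle=\sigma^{[j]}\to_\ell\langle\min(i,j),w\rangle,$$
$$\sigma^{[c]}=\bar\sigma\ \cap\ \bigcap\big\{\langle\min(j,k-1),w\rangle\ \big|\ \rho\in N,\ 1\le k=\kappa(\sigma,\rho)\le c,\ (j,w)\in W(\rho)\big\}.$$
This is a recursion on $c$: all intersections are finite, and the right side only uses approximations of index less than $c$. We have
$$\sigma^{[0]}\equiv\bar\sigma,\qquad \sigma^{[c+1]}\le\sigma^{[c]},\qquad \mathrm{dp}(\sigma^{[c]})\le c .$$

The items of $W(X)$ have finite caps, so we can put
$$SX=\bigcap\{\langle j,w\rangle\mid(j,w)\in W(X)\}.$$
Finally we set $\sigma^{[\infty]}=S\sigma$, which defines $\langle\infty,w\rangle$. Induction on the spine and distributivity give
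$$S\rho\equiv\bigcap\{\langle j,w\rangle\mid(j,w)\in W(\rho)\}\qquad(\rho\in N^+).\tag{1}$$

We shall prove the following two statements for all $\rho\in N$ and all finite $c$:

- $\mathrm{Up}_c(\rho)$: $\quad S\rho\le\rho^{[c]}$.
- $\mathrm{Down}_c(\rho)$: $\quad\sigma^{[c]}\le S\rho$ for every $\sigma$ with $\kappa(\sigma,\rho)\le c$.

**Lemma 2.4.** *Let $(\sigma,\rho,c)$ be an obligation that is met. Assume $\mathrm{Up}_c$ for the domains of $\rho$, and $\mathrm{Down}_{c'}$ for the domains of $\sigma$ and all $c'\le c$. Then, for every $(j,w)\in W(\rho)$,*
$$S\sigma\le\langle\min(j,c),w\rangle\le\langle j,w\rangle .$$
*In particular $S\sigma\le S\rho$.*

*Proof.* For the first inequality, we show that if $\tau$ is in the spine of $\sigma$ and accepts $(h,v)$ with $h\le c$, then $S\tau\le\langle h,v\rangle$. We use induction on the spine. For an unknown this is the definition of $S$. Constants, names and intersections are immediate.

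Let $\tau=\rho'\to_\ell\tau'$. Then $v=(\ell,\sigma',i)\,v'$ and $\kappa(\sigma',\rho')\le h$. By $\mathrm{Down}_h(\rho')$ we have $\sigma'^{[h]}\le S\rho'$. By induction $S\tau'\le\langle\min(i,h),v'\rangle$. The arrow rule concludes.

For the second inequality, suppose first that $j$ is finite. Lowering $j$ can only lower the indices of the letters. This makes the letters larger and the path smaller, as required. This case covers the items of unknowns.

For $j=\infty$ we use induction on the spine of $\rho$. The only non-trivial case is an item $(\infty,(\ell,\sigma',i)\,w')$ of $\sigma'\to_\ell\tau'$, with $(i,w')\in W(\tau')$. By $\mathrm{Up}_c(\sigma')$ and the induction hypothesis,
$$\sigma'^{[c]}\to_\ell\langle\min(i,c),w'\rangle\ \le\ S\sigma'\to_\ell\langle i,w'\rangle .$$

The last assertion follows from (1). ∎

**Proposition 2.5.** *The substitution $S$ is a solution, and $\mathrm{dp}(SX)\le K+1$ for every $X$.*

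*Proof.* We first prove $\mathrm{Up}_0(\rho)$ and $\mathrm{Down}_0(\rho)$. For $\rho\in G$ they are (F2). For the other $\rho\in N$ we use induction on size. Both statements then hold for the domains of $\rho$, which are smaller or in $G$. They also hold for the domains of every $\bar\sigma$, which are in $G$.

Lemma 2.4 applied to the obligation $(\rho,\bar\rho,0)$ gives $S\rho\le\bar\rho$, which is $\mathrm{Up}_0(\rho)$. If $\kappa(\sigma,\rho)=0$, the same lemma applied to $(\bar\sigma,\rho,0)$ gives $\bar\sigma\le S\rho$. This proves $\mathrm{Down}_0(\rho)$.

Now let $c\ge1$, and assume both statements on $N$ for all smaller indices. Whenever $1\le k=\kappa(\sigma,\rho)\le c$, Lemma 2.4 applies to $(\sigma,\rho,k-1)$. It gives
$$S\sigma\le\langle\min(j,k-1),w\rangle\le\langle j,w\rangle\qquad\text{for all }(j,w)\in W(\rho).$$
The middle terms are precisely the conjuncts of $\sigma^{[c]}$ other than $\bar\sigma$. So the left inequalities, together with $\mathrm{Up}_0(\sigma)$, give $\mathrm{Up}_c(\sigma)$. The right inequalities and (1) give $\sigma^{[c]}\le S\rho$. If instead $\kappa(\sigma,\rho)=0$, then $\sigma^{[c]}\le\bar\sigma\le S\rho$. Hence $\mathrm{Down}_c$ holds as well.

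Every constraint $\sigma\le\tau$ has a rank by (F1). Therefore $S\sigma\le\sigma^{[K]}\le S\tau$. The bound on depth follows from $\mathrm{dp}(\sigma^{[c]})\le c$. ∎

### 2.4 From a solution to a certificate

**Proposition 2.6.** *Every solvable system has a certificate.*

*Proof.* Let $S$ be any solution.

*The frame.* Put $B(\sigma)=\{g\in G\mid S\sigma\le g\}$. For $\sigma,\rho\in N$ with $S\sigma\le S\rho$, let
$$\mu(\sigma,\rho)=\min\{\mathrm{dp}(\gamma)\mid S\sigma\le\gamma\le S\rho\}.$$
List the positive values of $\mu$ as $k_1<\dots<k_m$, where $m\le K$, and put $k_i=\infty$ for $i>m$. Define $\kappa(\sigma,\rho)$ to be $0$ if $\mu(\sigma,\rho)=0$, and $i$ if $\mu(\sigma,\rho)=k_i$. Leave it undefined when $S\sigma\not\le S\rho$.

If $\kappa(\sigma,\rho)=0$, some intersection of elements of $G$ lies between $S\sigma$ and $S\rho$. All its conjuncts belong to $B(\sigma)$, so
$$\kappa(\sigma,\rho)=0\quad\Longrightarrow\quad\bar\sigma\le S\rho.\tag{2}$$
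Conditions (F1) and (F2) follow.

For finite $c$, write $\alpha\le_c\beta$ if $\alpha\le\gamma\le\beta$ for some $\gamma$ of depth less than $k_{c+1}$. Let $\le_\infty$ be $\le$. By the definition of the ranks,
$$S\sigma\le_cS\rho\quad\Longrightarrow\quad\kappa(\sigma,\rho)\le c\qquad(c\text{ finite}).\tag{3}$$

*The items.* We define when a path *realises* an item:

- the path $a$ realises $(j,a)$;
- the path $\beta\to_\ell\pi$ realises $(j,(\ell,\sigma,i)\,w)$ if $S\sigma\le_j\beta$ and $\pi$ realises $(\min(i,j),w)$.

Let $W(X)$ be the set of items with finite cap that are realised by a path of $SX$. It is finite, since there are finitely many symbols and the paths of $SX$ have bounded length. We need three facts.

**(a)** *Suppose that $\pi$ realises $(j,w)$ and $\pi'\trianglelefteq\pi$. Then $\pi'$ realises $(j,w)$. If all letters of $\pi'$ have depth less than $k_{c+1}$, it also realises $(\min(j,c),w)$.*

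Indeed, at each position we have $S\sigma\le_h\beta\le\beta'$, where $h$ is the cap in force there. Hence $S\sigma\le_h\beta'$. Under the assumption on depth, $\beta'$ itself witnesses $S\sigma\le_c\beta'$. So $S\sigma\le_{\min(h,c)}\beta'$.

**(b)** *For $\rho\in N^+$, every item of $W(\rho)$ is realised by a path of $S\rho$.*

This follows by induction on the spine. In the case of an arrow we use $S\sigma\le_\infty S\sigma$.

**(c)** *For $\sigma\in N^+$, if a path of $S\sigma$ realises $(j,w)$ with $j$ finite, then $\sigma$ accepts $(j,w)$.*

This also follows by induction on the spine. For an unknown it is the definition of $W$. For $\rho\to_\ell\tau$, the path is $S\rho\to_\ell\pi$ with $\pi\in P(S\tau)$. So $w=(\ell,\sigma',i)\,w'$ with $S\sigma'\le_jS\rho$, and (3) gives $\kappa(\sigma',\rho)\le j$. The induction hypothesis applies to $\pi$. The other cases are immediate.

*The obligations.* For each obligation $(\sigma,\rho,c)$ of Definition 2.2, there is a type $\gamma$ with $S\sigma\le\gamma\le S\rho$ whose letters have depth less than $k_{c+1}$. For (O1), take a type attaining the minimum $\mu(\sigma,\rho)=k_{c+1}$. For (O2) and (O3), take the intersection of elements of $G$ that appears in the obligation, using (2) for (O2). Its letters have depth $0<k_1$.

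Let $(j,w)\in W(\rho)$. By (b) it is realised by some $\pi\in P(S\rho)$. Lemma 1.1 gives $\pi'\in P(\gamma)$ and $\pi''\in P(S\sigma)$ with $\pi''\trianglelefteq\pi'\trianglelefteq\pi$. By (a), $\pi'$ realises $(\min(j,c),w)$, and then so does $\pi''$. By (c), $\sigma$ accepts this item. ∎

## 3. The decision procedure

Fix a frame. It remains to decide whether suitable finite sets $W(X)$ exist. The clauses of Section 2.2 relate a word only to itself and to the word obtained by deleting its first symbol. So we can construct $W$ by reading words from right to left.

A *state* is a pair $(O,A)$ of subsets of $N^+\times J$. A *choice* is a set of pairs $(X,j)$ with $j$ finite. Given $W$, each word $w$ has a choice $V(w)=\{(X,j)\mid(j,w)\in W(X)\}$ and a state
$$s(w)=\big(\{(\rho,j)\mid(j,w)\in W(\rho)\},\ \{(\sigma,j)\mid\sigma\text{ accepts }(j,w)\}\big).$$
The defining clauses provide polynomial-time functions $\mathit{init}$ and $\mathit{next}$, independent of $W$, such that
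$$s(a)=\mathit{init}(a,V(a)),\qquad s(\xi w)=\mathit{next}(\xi,s(w),V(\xi w))$$
for each constant $a$ and symbol $\xi$.

A state is *consistent* if, for each obligation $(\sigma,\rho,c)$, $(\rho,j)\in O$ implies $(\sigma,\min(j,c))\in A$. The obligations are met iff every $s(w)$ is consistent. The state $s_\emptyset=(\emptyset,\emptyset)$ is consistent, and $\mathit{next}(\xi,s_\emptyset,\emptyset)=s_\emptyset$.

The *good* states form the least set such that:

- $s_\emptyset$ is good;
- a consistent state $s$ is good if, for every symbol $\xi$, some choice $V$ makes $\mathit{next}(\xi,s,V)$ good.

**Lemma 3.1.** *The frame extends to a certificate iff, for every constant $a\in N$, some choice $V$ makes $\mathit{init}(a,V)$ good.*

*Proof.* In a certificate all the sets $W(\rho)$ are finite, and each type accepts only words of bounded length. So $s(w)=s_\emptyset$ for all sufficiently long $w$. Downward induction on length shows that every $s(w)$ is good.

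Conversely, give each good state the stage at which it enters the inductive definition. Choose $V(a)$ so that $s(a)$ is good. If $s(w)\neq s_\emptyset$, choose $V(\xi w)$ so that $s(\xi w)$ is good with a smaller stage. If $s(w)=s_\emptyset$, choose $V(\xi w)=\emptyset$. All the states obtained are consistent. Also $V(w)=\emptyset$ for all sufficiently long $w$, so these choices define finite sets $W(X)$. ∎

**Theorem 3.2.** *Solvability of systems of intersection type constraints, with or without guarded declarations, is decidable and EXPTIME-complete. A solvable system with $|N|=n$ has a solution of depth at most $n^2+1$, which can be computed.*

*Proof.* By Propositions 2.5 and 2.6, a system is solvable iff it has a certificate. There are $2^{O(n^2\log n)}$ candidate frames, and (F1) and (F2) can be checked in polynomial time. For each frame there are $2^{O(n^3)}$ states and choices, and polynomially many symbols. So the good states can be computed in exponential time, and Lemma 3.1 decides the problem. Its proof and Section 2.3 construct a solution of the stated depth.

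EXPTIME-hardness, already with one label and no names, is the main theorem of [6]. ∎

## 4. A decidable fragment of the typed calculus

### 4.1 The fragment

The terms of the lambda-calculus with constructors are
$$t,u\ ::=\ x\mid\lambda x.t\mid tu\mid\mathtt c\mid\{\!|\theta|\!\}\cdot t\mid\maltese .$$
Here $\mathtt c$ is a constructor and $\maltese$ is the daimon. A case binding $\theta$ maps finitely many constructors $\mathtt c$ to terms $\theta_{\mathtt c}$. We use the following types and data types:
$$T,U\ ::=\ Y\mid\top\mid D\mid T\to U\mid T\cap U,\qquad\quad D,E\ ::=\ \alpha\mid\mathbf c\mid\delta\mid\bot\mid DT\mid D\cup E .$$
The symbols $Y$ and $\alpha$ are type variables and data type variables. In the notation of [10], $\top$ is $\exists Y.Y$ and $\bot$ is $\forall\alpha.\alpha$.

The $\delta$ are finitely many names, declared by equations $\delta\equiv E_\delta$. The types $E_\delta$ contain no variables, and names occur in them only inside arguments of type applications. The equation for $\mathit{nat}$ in the introduction is an example.

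Sub-typing consists of the least preorders $\preccurlyeq_d$ on data types and $\preccurlyeq$ on types with the following properties.

- For $\preccurlyeq_d$, the type $\bot$ is least, $\cup$ is a least upper bound, and $\delta\equiv E_\delta$.
- If $D\preccurlyeq_dD'$ and $T\preccurlyeq T'$, then $DT\preccurlyeq_dD'T'$. Also $(D\cup E)T\preccurlyeq_dDT\cup ET$.
- For $\preccurlyeq$, the type $\top$ is greatest and $\cap$ is a greatest lower bound. Also $D\preccurlyeq_dE$ implies $D\preccurlyeq E$.
- The arrow is antitone on the left and monotone on the right, and $(T\to U)\cap(T\to U')\preccurlyeq T\to(U\cap U')$.

Contexts may assign prenex schemes $\forall\vec\nu.T$ to free variables, and each occurrence takes an arbitrary instance. We have the axioms $\mathtt c:\mathbf c$ and $\maltese:T$, the usual introduction and elimination of $\to$, subsumption, and three more rules. Omitting the context, they are
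$$\textbf{Inter}\ \frac{t:T\qquad t:U}{t:T\cap U}\qquad\qquad\textbf{DApp}\ \frac{t:D\qquad u:T}{tu:DT}$$
$$\textbf{Case}\ \frac{t:\vec U\to\bigcup_{i\in I}\mathbf c_i\vec V_i\qquad(\theta_{\mathtt c}:B_{\mathtt c})_{\mathtt c\in\mathrm{dom}\,\theta}\qquad(B_{\mathtt c_i}\preccurlyeq\vec V_i\to R)_{i\in I}}{\{\!|\theta|\!\}\cdot t:\vec U\to R}$$
In **Case**, $I$ is finite and the $\mathtt c_i$ belong to $\mathrm{dom}\,\theta$. They may be repeated, with different arities.

A derivation has *width at most $k$* if it uses **Inter** at most $k$ times, and each use of **Case** has $|I|\le k$ and vectors of length at most $k$. No bound is placed on the types. Some bound on **Inter** is necessary, since unrestricted intersection types characterise strong normalisation [11].

For example, the predecessor $\lambda x.\{\!|\mathtt 0\mapsto\mathtt 0;\ \mathtt S\mapsto\lambda z.z|\!\}\cdot x$ has type $\mathit{nat}\to\mathit{nat}$ in width $2$.

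For normalisation we use the model of [10, Parts 4 and 5]. It interprets types by reducibility candidates, whose elements are strongly normalising and free of match failure for the calculus without case composition. It interprets data types by data candidates, which are closed under arbitrary intersections and unions. It validates every typing and sub-typing rule of that paper.

**Proposition 4.1.** *Suppose that names occur only positively in the declarations. Then every closed term typable in the fragment is strongly normalising and free of match failure, in the calculus without case composition.*

*Proof.* Apart from the declarations, all our rules are derivable in [10]. The rule **DApp** comes from her sub-typing axiom $D\preccurlyeq T\to DT$.

For **Case**, her rule **Cb** gives $\theta:\mathbf c_i\vec V_i\to R$ for each $i$. Her rules **Inter** and $\to\!/\cup$ then give $\theta:(\bigcup_i\mathbf c_i\vec V_i)\to R$. When $I$ is empty we use $\mathbf{Cb}_\bot$ instead. Her rule **case** concludes.

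Now read the names as data type variables. By positivity, the declarations define a monotone operator on a product of complete lattices of data candidates. Its least fixed point is a valuation that validates them. The derivations above never generalise over a name, so they are sound for this valuation. ∎

### 4.2 Data types as intersection types

We use three labels $\mathrm{fun}$, $\mathrm{app}$, $\mathrm{dat}$ and a fresh constant $e$. Constructors and variables become constants. Names remain names, and unknowns of either sort remain unknowns. We translate a type $T$ to $T^*$ and a data type $D$ to $D^\circ$, both maps being the identity on atoms of their own sort:
$$\top^*=\omega,\qquad(T\cap U)^*=T^*\cap U^*,\qquad(T\to U)^*=T^*\to_{\rm fun}(U^*\cap e),\qquad D^*=D^\circ\to_{\rm dat}e,$$
$$\bot^\circ=\omega,\qquad(D\cup E)^\circ=D^\circ\cap E^\circ,\qquad(DT)^\circ=T^*\to_{\rm app}(D^\circ\cap e).$$
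The declarations $\delta\equiv E_\delta^\circ$ are guarded. The constant $e$ prevents $T\to\top$ from collapsing to $\top$, and $\bot\,T$ from collapsing to $\bot$.

In the other direction, a closed intersection type $\rho$ determines a type $\rho^+$ and a data type $\rho^-$:

| $\rho$ | $\rho^+$ | $\rho^-$ |
|---|---|---|
| $\sigma\cap\tau$ | $\sigma^+\cap\tau^+$ | $\sigma^-\cup\tau^-$ |
| $\sigma\to_{\rm fun}\tau$ with $P(\tau)\ne\emptyset$ | $\sigma^+\to\tau^+$ | $\bot$ |
| $\sigma\to_{\rm app}\tau$ with $P(\tau)\ne\emptyset$ | $\top$ | $\tau^-\,\sigma^+$ |
| $\sigma\to_{\rm dat}\tau$ with $e\in P(\tau)$ | $\sigma^-$ | $\bot$ |
| $Y$ | $Y$ | $\bot$ |
| $\mathbf c$, $\alpha$ or $\delta$ | $\top$ | $\rho$ |
| anything else | $\top$ | $\bot$ |

**Lemma 4.2.** *A finite system of constraints $T\preccurlyeq U$, with unknown types and unknown data types, is solvable iff the system of constraints $T^*\le U^*$ is solvable.*

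*Proof.* By induction on derivations, $T\preccurlyeq U$ implies $T^*\le U^*$, and $D\preccurlyeq_dE$ implies $E^\circ\le D^\circ$. The translations commute with substitution. This proves the direct implication.

For the converse, let $S$ be a substitution of closed intersection types. Define $S'X=(SX)^+$ for an unknown type, and $S'X=(SX)^-$ for an unknown data type. Simultaneous induction on $T$ and $D$ gives
$$(ST^*)^+\equiv S'T,\qquad(SD^\circ)^-\equiv S'D.\tag{4}$$
Here the constant $e$ ensures the side conditions of the table, and $e^+=\top$, $e^-=\bot$. It therefore suffices to prove
$$\sigma\le\tau\quad\Longrightarrow\quad\sigma^+\preccurlyeq\tau^+\ \text{ and }\ \tau^-\preccurlyeq_d\sigma^-.\tag{5}$$

First, $P(\tau)=\emptyset$ implies $\tau^+\equiv\top$ and $\tau^-\equiv\bot$, by induction on $\tau$. For a name $\delta$, the assumption means that $E_\delta$ is a union of copies of $\bot$.

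We now prove (5) by induction on the derivation. The rules for the preorder, for $\omega$ and for $\cap$ are immediate, as is $\omega\le\sigma\to_\ell\omega$.

*Arrow rule.* If the larger arrow fails its side condition in the table, there is nothing to prove. Otherwise the smaller arrow satisfies the condition too, by Lemma 1.1. We conclude by the induction hypotheses and the monotonicity rules of the fragment.

*Distributivity.* For $\mathrm{fun}$ and $\mathrm{app}$, if both right-hand sides have a path, we use the corresponding distributivity axiom of the fragment. If one has none, we use the first observation. For $\mathrm{dat}$, we use the fact that $e\in P(\tau\cap\tau')$ implies $e\in P(\tau)$ or $e\in P(\tau')$.

*Declarations.* By (4), $(E_\delta^\circ)^-\equiv E_\delta\equiv\delta$. Also $(E_\delta^\circ)^+\equiv\top=\delta^+$, because every conjunct of $E_\delta^\circ$ is $\omega$, a constructor or an $\mathrm{app}$-arrow. ∎

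### 4.3 Type inference

**Theorem 4.3.** *The following problem is decidable in exponential time. The input consists of declarations, an integer $k$ in unary, and finitely many judgements $\Gamma\vdash t:T$ whose types may share unknowns. The question is whether some substitution makes all the judgements derivable in width at most $k$.*

*In particular, typability and type checking in width at most $k$ are decidable.*

*Proof.* We may assume that each rule other than subsumption is followed by exactly one subsumption. The *skeleton* of a derivation records its rules and, at each **Case**, the constructors $\mathtt c_i$ and the lengths of the vectors. A derivation of width at most $k$ has $O((k+1)|t|)$ nodes. So there are exponentially many skeletons, each of polynomial size.

Given skeletons for the judgements, replace each schematic type in each rule by a fresh unknown of the appropriate sort. Do the same for the quantified variables at each occurrence of a scheme. Each subsumption and each sub-typing premise of **Case** then becomes a constraint. The solutions of this system are exactly the ways of completing the skeletons to derivations. Lemma 4.2 and Theorem 3.2 decide whether one exists. ∎

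## 5. Unbounded arities

The fragment restricts variadic constructors in two ways. It bounds the patterns in **Case**, and it uses the axiom $D\preccurlyeq T\to DT$ only at applications. We show that these restrictions cannot both be lifted, even without **Inter**.

Let $\mathcal V$ be the system obtained from the fragment by the following changes:

- remove names and **Inter**;
- require $\vec U$ to be empty in **Case**;
- put no bound on $I$ or on the $\vec V_i$;
- add the sub-typing axiom $D\preccurlyeq T\to DT$.

All its rules are still derivable in [10], and it types each sub-term only once.

**Proposition 5.1.** *Given $\Gamma$ and terms $f_0,f_1,t$, it is undecidable whether there is a type $A$ such that $\mathcal V$ derives $\Gamma\vdash f_0:A\to A$, $\Gamma\vdash f_1:A\to A$ and $\Gamma\vdash t:A$.*

*Proof.* Consider a deterministic machine with a non-empty queue of bits. In each state it removes either zero bits or one bit from the front, according to the state. It then changes state and appends one bit. It is undecidable whether the queue stays bounded. Indeed, such a machine can simulate a Turing machine on a circular tape, insert a blank cell at every simulated step, and merely rotate the queue after halting.

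Take the states, a further state $\dagger$, and the two bits as constructors. A configuration is a term $q\,x_1\cdots x_m$. For each bit $b$ we define a map $F_b$ on configurations. It performs the machine's move if that move appends $b$. Otherwise it removes the same number of bits, appends $b$, and enters $\dagger$. In state $\dagger$ it removes one bit, appends $b$, and stays in $\dagger$.

Let $t$ be the initial configuration, and let $\mathcal O$ be its orbit under $F_0$ and $F_1$. Then $\mathcal O$ is finite iff the machine's queue stays bounded.

For each state $q$, including $\dagger$, and each bit $b$, the context $\Gamma$ declares a variable $g_{q,b}$. If $q$ removes no bit, its type is the state $\mathbf q'$ entered by $F_b$. Otherwise its type is $(\mathbf 0\to\mathbf q'_0)\cap(\mathbf 1\to\mathbf q'_1)$, where $q'_x$ is the state entered after removing $x$. Put
$$f_b=\lambda y.\ \big(\{\!|\,q\mapsto g_{q,b}\ \text{ for all }q\,|\!\}\cdot y\big)\ b .$$

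*Suppose that $\mathcal O$ is finite.* Read its elements as data types, and let $A$ be their union. Let $R_b$ be the union of the configurations of $F_b(\mathcal O)$ with their last bit deleted.

If $q\,\vec x\in\mathcal O$, the new axiom shows that the type of $g_{q,b}$ is a sub-type of $\vec{\mathbf x}\to R_b$. So, under $y:A$, the case construct has type $R_b$. Since $R_b\,\mathbf b\preccurlyeq A$, we obtain $f_b:A\to A$. Clearly $t:A$.

*Suppose conversely that $A$ exists.* Let $M$ be the least set containing formal symbols $f_0,f_1$, a symbol $g_{q,b}$ for each state $q$ that removes a bit, and all expressions $\mathtt c\,v_1\cdots v_m$ with $v_i\in M$. For the other states, $g_{q,b}$ denotes the constructor $q'$. Define a partial application on $M$ by
$$(\mathtt c\,\vec v)\cdot u=\mathtt c\,\vec v\,u,\qquad g_{q,b}\cdot x=q'_x\ \ (x\text{ a bit}),\qquad f_b\cdot(q\,v_1\cdots v_m)=g_{q,b}\cdot v_1\cdots v_m\cdot b .$$
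It is undefined in all other cases.

Interpret variables and $\bot$ by $\emptyset$, the type $\top$ by $M$, the type $\mathbf c$ by $\{\mathtt c\}$, and $\cap,\cup$ set-theoretically. Put
$$|DT|=\{v\cdot u\mid v\in|D|,\ u\in|T|\},\qquad|T\to U|=\{v\mid\forall u\in|T|,\ v\cdot u\text{ is defined and lies in }|U|\}.$$
Every sub-typing rule is sound for inclusion, and each $g_{q,b}$ belongs to its declared type. At $y=q\,\vec v$, give the case construct the value $g_{q,b}\cdot\vec v$. Induction on the typing derivations of $t$, of $f_b$ and of their sub-terms then gives $t\in|A|$ and $f_b\in|A\to A|$. Hence $\mathcal O\subseteq|A|$.

For every type $T$ there is an $m$ with the following property: if $\mathtt c\,\vec v\in|T|$ and $\vec v$ has length at least $m$, then $\mathtt c'\,\vec v\in|T|$ for every constructor $\mathtt c'$. This is vacuous for data types, whose elements have bounded length. It is clear for variables and $\top$. It is preserved by intersections, and it passes from $U$ to $T\to U$.

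So, if $\mathcal O$ were infinite, $|A|$ would contain some $\mathtt c'\,\vec v$ with $\mathtt c'$ not a state. But $f_0$ is undefined on that element, a contradiction. ∎

## Conclusion

Intersection type unification is EXPTIME-complete, and guarded recursive declarations do not raise its complexity. For the lambda-calculus with constructors this gives decidable inference in every bounded width, with unions of data types and recursive data types. Unrestricted variadic matching can simulate a queue, and inference for it is undecidable.

**Related works.** The unification problem and its lower bound are due to Dudenhefner, Martens and Rehof [6]. The decomposition into paths is standard [8, 12]. The procedure of Part 3 follows the method that Baader and Narendran [3] used for equations between finite languages, which correspond to arrows whose left-hand sides are constants.

Baader and Morawska [2] build solutions from the sub-terms of the system in the description logic $\mathcal{EL}$. There an acyclicity condition on unknowns ensures finiteness. The ranks on pairs of sub-terms and the approximations $\sigma^{[c]}$ are what we add to these methods. The translation of Section 4.2 is inspired by Scott's representation of data by their case analysers.

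Constraint solving is decidable for semantic sub-typing [5], but there the solutions may be arbitrary recursive types. Allowing such solutions removes the finiteness problem treated here, and also loses normalisation. Typability in bounded dimension [7] is a different decidable restriction of intersection type assignment. Positivity as a condition for normalisation goes back to Mendler [9].

**Future works.** Our fragment is not the whole quantifier-free part of [10]. It omits unions of function types, disjointness of constructors, and several distributivity rules. We do not know whether constraint solving remains decidable with them. Declarations with parameters, such as lists over an unknown type, are not covered either. Finally, it remains to be seen whether one of the two restrictions discussed in Part 5 can be lifted on its own.
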